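\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A prime factor series is irrational]{A short unconditional proof that a prime factor series is irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\omega(n)$ for the number of primes dividing $n$. We give a short, self-contained proof that
\begin{align*}
\sum_{n=1}^\infty \frac{\omega(n)}{t^n}
\end{align*}
is irrational for each integer $t\geq 2$. Pratt proved this under a prime tuples conjecture, and Tao and Ter\"av\"ainen removed the conjecture using a deep correlation estimate. Our proof uses neither.
\end{abstract}

\maketitle

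\section{Introduction}

Write $\tau(n)$ for the number of divisors of $n$ and $\omega(n)$ for the number of primes dividing $n$, and fix an integer $t\geq 2$. In 1948 Erd\H{o}s \cite{Erdos1948} showed that $\sum_n \tau(n)t^{-n}$ is irrational, and he raised the same question for $\omega$ (see also \cite[p.~61]{EG1980}).

Pratt \cite[Theorem 1.3]{Pratt} answered the question under a uniform, quantitative prime tuples conjecture. Besides the conjecture, his proof uses Brun's sieve together with zero-free regions and zero-density estimates for Dirichlet $L$-functions. Tao and Ter\"av\"ainen \cite[Theorem 1.3]{TT} then gave an unconditional proof for $t=2$, and remarked that it can be adapted to every base. Their main tool is a quantitative bound for two-point correlations of multiplicative functions, derived from work of Pilatte.

We prove the conclusion of Pratt's theorem, in every base and without its hypothesis, by an elementary argument.

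\begin{theorem}\label{thm:main}
If $t\geq 2$ is an integer, then $\sum_{n\geq 1}\omega(n)t^{-n}$ is irrational.
\end{theorem}

The proof needs two facts about the distribution of primes. One is the divergence of $\sum_p 1/p$. The other is the bound
\begin{align}\label{eq:chebyshev}
\sum_{p\leq z}\frac{\log p}{p}\leq 2\log z
\end{align}
for integers $z\geq 2$, which follows from $z^z\geq z!\geq \prod_{p\leq z}p^{\lfloor z/p\rfloor}\geq \prod_{p\leq z}p^{z/(2p)}$.

Several of the ideas are borrowed. As in \cite{Pratt,TT}, we start from the fact that the tails of a rational series have a common denominator. The idea of dilating these tails, and adding them with signs so that their first terms cancel, is due to Tao and Ter\"av\"ainen \cite[Section 5]{TT}, who use a cube of dilations. We use a product of hexagons instead, a saving known in discrete tomography \cite{MPS}. We also recall six-term patterns and composite dilations being used for this purpose, together with a comparison of moments, in a Lean formalization of the case $t=2$ (we believe in the repository \texttt{plby/lean-proofs}). We have not been able to verify that reference, and we claim no novelty for the construction in Lemma \ref{lem:cancel}.

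Our simplification lies in the analytic step, Proposition \ref{prop:main}. It applies as soon as a certain sum of coefficients is below an absolute constant, so the dilations can be fixed once and for all. No tail is truncated, and no moments or correlations are estimated. Large primes are bounded trivially, and small primes are handled by the short induction in Lemma \ref{lem:sieve}.

Throughout, $p$ and $q$ denote primes, and $h$ and $k$ run over positive integers. We put $e(\theta)=e^{2\pi i\theta}$, so that $|e(\theta)-1|\leq 2\pi|\theta|$ for real $\theta$.

\section{Proof of Theorem \ref{thm:main}}

The theorem follows from two statements. The first says that a small combination of shifts of $\omega$ cannot be constant modulo one.

\begin{proposition}\label{prop:main}
Let $Q$ be a positive integer, and let $c(1),c(2),\ldots$ be real numbers, not all zero, with
\begin{align*}
\sum_h |c(h)|\leq \frac{1}{1000}\qquad\text{and}\qquad \sum_h |c(h)|\log h<\infty.
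\end{align*}
Then the function $F(n)=\sum_h c(h)\,\omega(Qn+h)$ is not constant modulo $1$ on the positive integers.
\end{proposition}

The second lets us build such a combination from tails of the series. It cancels about $3J$ terms using $6^J$ tails, which is a gain because $6<2^3$.

\begin{lemma}\label{lem:cancel}
Let $J\geq 2$ be an integer and put $m=6^J$. There are pairwise coprime integers $d_1,\ldots,d_m>1$, positive integers $B_1,\ldots,B_m$, and signs $\varepsilon_1,\ldots,\varepsilon_m\in\{\pm1\}$ such that, as polynomials in $X$,
\begin{align}\label{eq:cancel}
\sum_{i=1}^m \varepsilon_i X^{d_i(B_i+k)}=0\qquad\text{for } 1\leq k\leq 3J-4.
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:main} and Lemma \ref{lem:cancel}]
Suppose that the series is rational, with denominator $b\geq 1$. Multiplying it by $bt^N$ and discarding the first $N$ terms shows that
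\begin{align*}
T(N)=b\sum_{k}\frac{\omega(N+k)}{t^k}
\end{align*}
is an integer for every $N\geq 1$. Fix $J\geq 2$ with $16b(3/4)^J\leq 1/1000$, take $d_i,B_i,\varepsilon_i$ from Lemma \ref{lem:cancel}, and set
\begin{align}\label{eq:c}
c(h)=b\sum_{\substack{1\leq i\leq m,\ k\geq 1\\ d_i(B_i+k)=h}}\frac{\varepsilon_i}{t^k}.
\end{align}

These numbers satisfy the hypotheses of Proposition \ref{prop:main}. Indeed, by \eqref{eq:cancel}, each $k\leq 3J-4$ contributes zero to \eqref{eq:c}, so
\begin{align*}
\sum_h|c(h)|\leq b\,6^J\sum_{k>3J-4}2^{-k}=16b\Big(\frac34\Big)^J\leq\frac{1}{1000}.
\end{align*}
The sum $\sum_h|c(h)|\log h$ converges because $t^{-k}$ decays geometrically. Finally, if $h$ is a large power of $d_1$, then no other $d_i$ divides $h$. The sum \eqref{eq:c} then has exactly one term, and $c(h)\neq0$.

Let $Q=(d_1\cdots d_m)^2$. Given $n\geq 1$, put $N_i=Qn/d_i+B_i$. Then
\begin{align*}
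F(n)=\sum_h c(h)\,\omega(Qn+h)=b\sum_{i=1}^m\varepsilon_i\sum_k\frac{\omega\big(d_i(N_i+k)\big)}{t^k}.
\end{align*}
Since $N_i\equiv B_i\pmod{d_i}$, we have
\begin{align}\label{eq:dilation}
\omega\big(d_i(N_i+k)\big)=\omega(N_i+k)+\#\{p: p\mid d_i,\ p\nmid B_i+k\},
\end{align}
and the last term does not depend on $n$. Thus $F(n)$ differs from the integer $\sum_i\varepsilon_iT(N_i)$ by a constant, contradicting Proposition \ref{prop:main}.
\end{proof}

The proposition rests on the following weak form of the fundamental lemma of the sieve, with complex weights.

\begin{lemma}\label{lem:sieve}
Let $z\geq 2$ be an integer. For each $p<z$, let $f_p\colon\mathbb{Z}\to\mathbb{C}$ have period $p$ and mean value $\mu_p$, and suppose that
\begin{align}\label{eq:sieve hyp}
|f_p|\leq 1\qquad\text{and}\qquad\sum_{r=0}^{p-1}|f_p(r)-1|\leq\frac18.
\end{align}
Then, for every real interval $I$ of length $x>1$,
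\begin{align*}
\Bigg|\sum_{n\in I}\prod_{p<z}f_p(n)-x\prod_{p<z}\mu_p\Bigg|\leq 6x\,\frac{\log z}{\log x}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main} assuming Lemma \ref{lem:sieve}]
For $n\in\mathbb{Z}$, let
\begin{align*}
F_p(n)=\sum_{h\,:\,p\mid Qn+h}c(h).
\end{align*}
Then $F_p$ has period $p$, and $F(n)=\sum_pF_p(n)$ for $n\geq1$, with absolute convergence. If $p\mid Q$, then $F_p$ is constant, and we put $f_p=1$. If $p\nmid Q$, we put $f_p(n)=e(F_p(n))$. In this case each $h$ is counted for exactly one residue class of $n$ modulo $p$, so
\begin{align*}
\sum_{r=0}^{p-1}|f_p(r)-1|\leq 2\pi\sum_h|c(h)|<\frac18.
\end{align*}
Hence \eqref{eq:sieve hyp} holds for every $p$.

We first show that the mean values $\mu_p$ satisfy
\begin{align}\label{eq:product}
\prod_{p<z}\mu_p\to0\qquad\text{as }z\to\infty.
\end{align}
Fix $h_0$ with $c(h_0)\neq0$. For $p>Qh_0$, choose $r_p$ with $p\mid Qr_p+h_0$, and note that $r_p\not\equiv0\pmod p$. Both $|F_p(0)|$ and $|F_p(r_p)-c(h_0)|$ are at most $\sum_{h\geq p}|c(h)|$. Therefore, as $p\to\infty$,
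\begin{align*}
|f_p(0)+f_p(r_p)|\to|1+e(c(h_0))|,
\end{align*}
and this limit is less than $2$ because $0<|c(h_0)|<1$. The other $p-2$ values of $f_p$ have modulus one, so there is an $\eta>0$ such that $|\mu_p|\leq1-\eta/p$ for all large $p$. Since $\sum_p1/p$ diverges, \eqref{eq:product} follows.

Now let $z>Q$ be a large integer, and put $x=z^{20}$. If $1\leq n\leq x$, then $Qn+h\leq(Q+h)x$, so $Qn+h$ has at most $20+\log(Q+h)/\log z$ prime factors $p\geq z$. For all sufficiently large $z$ and all $1\leq n\leq x$, we therefore have
\begin{align}\label{eq:large primes}
\sum_{p\geq z}|F_p(n)|\leq\frac{20}{1000}+\frac{1}{\log z}\sum_h|c(h)|\log(Q+h)\leq\frac1{40}.
\end{align}
Suppose that $F$ is constant modulo $1$. Then $\zeta=e\big(F(n)-\sum_{p\mid Q}F_p(n)\big)$ does not depend on $n\geq 1$, and
\begin{align*}
\prod_{p<z}f_p(n)=\zeta\,e\Big(-\sum_{p\geq z}F_p(n)\Big).
\end{align*}
By \eqref{eq:large primes}, this product is within $2\pi/40<1/5$ of $\zeta$ for $1\leq n\leq x$, so its average over these $n$ has modulus at least $4/5$. Lemma \ref{lem:sieve}, with $I=(0,x]$, gives
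\begin{align*}
\Big|\prod_{p<z}\mu_p\Big|\geq\frac45-\frac{6}{20}=\frac12
\end{align*}
for all large $z$. This contradicts \eqref{eq:product}.
\end{proof}

It remains to prove the two lemmas.

\section{Proofs of Lemmas \ref{lem:cancel} and \ref{lem:sieve}}

The idea behind Lemma \ref{lem:cancel} is that $(1-U)(1-V)(1-W)$ has six terms, rather than eight, when $UVW=1$. Each of the three factors cancels one value of $k$. The $d_i$ are then made coprime by the factorial device familiar from G\"odel's $\beta$-function. For Lemma \ref{lem:sieve} we use a weighted form of Buchstab's identity. The constant $1/8$ in \eqref{eq:sieve hyp} is small enough that one application of the identity, followed by the triangle inequality, closes an induction.

\subsection{Cancelling the first terms}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
The Laurent polynomial
\begin{align*}
H(X,Y)&=(1-Y^4)(1-X^5Y^{-5})(1-X^{-5}Y)\\
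&=Y^{-4}-Y^4+X^{-5}Y^5-X^5Y^{-5}+X^5Y^{-1}-X^{-5}Y
\end{align*}
vanishes when $Y$ is $1$, $X$ or $X^5$. Put
\begin{align*}
P(X,Y)=\prod_{j=0}^{J-1}H\Big(X^{11^j},\big(X^{3-3j}Y\big)^{11^j}\Big).
\end{align*}
When $Y=X^k$, the factor with index $j$ vanishes if $k\in\{3j-3,\,3j-2,\,3j+2\}$. These triples cover $1,\ldots,3J-4$, so
\begin{align}\label{eq:P vanishes}
P(X,X^k)=0\qquad\text{for }1\leq k\leq3J-4.
\end{align}

Expanding the product gives $m=6^J$ signed monomials. Their $Y$-exponents are the sums $\sum_j v_j11^j$ with $v_j\in\{\pm1,\pm4,\pm5\}$. These sums are distinct, because the six possible digits are distinct modulo $11$. After multiplying $P$ by a monomial, which preserves \eqref{eq:P vanishes}, we may write
\begin{align*}
P(X,Y)=\sum_{i=1}^m\varepsilon_iX^{a_i}Y^{u_i},
\end{align*}
where $\varepsilon_i=\pm1$, the $a_i$ are positive integers, and the $u_i$ are distinct positive integers.

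Let $M=(\max_iu_i)!$ and $d_i=1+Mu_i$. A prime dividing $d_i$ and $d_j$, with $i\neq j$, would divide $M(u_i-u_j)$. As $u_i-u_j$ divides $M$, the prime would divide $M$, which is impossible since $d_i\equiv1\pmod M$. So the $d_i$ are pairwise coprime. By the Chinese remainder theorem, there is a positive integer $R$ such that every $B_i=(R+Ma_i)/d_i$ is an integer. Then $d_i(B_i+k)=R+k+M(a_i+ku_i)$, whence
\begin{align*}
\sum_{i=1}^m\varepsilon_iX^{d_i(B_i+k)}=X^{R+k}P\big(X^M,X^{Mk}\big).
\end{align*}
By \eqref{eq:P vanishes}, this is zero for $1\leq k\leq3J-4$.
\end{proof}

\subsection{Averaging over the small primes}

\begin{proof}[Proof of Lemma \ref{lem:sieve}]
We use strong induction on $z$, for all intervals and all families $(f_p)$ at once. Let $\Delta$ be the difference to be bounded. The number of integers in $I$ is $x+\theta$ with $|\theta|\leq1$, so $|\Delta|\leq2x+1\leq3x$. This suffices if $x\leq z^2$, and we now assume $x>z^2$.

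Telescoping gives
\begin{align*}
\prod_{p<z}f_p(n)&=1+\sum_{p<z}\big(f_p(n)-1\big)\prod_{q<p}f_q(n),\\
\prod_{p<z}\mu_p&=1+\sum_{p<z}\frac1p\sum_{r=0}^{p-1}\big(f_p(r)-1\big)\prod_{q<p}\mu_q.
\end{align*}
Sum the first identity over $n\in I$, and in the term indexed by $p$ write $n=p\ell+r$ with $0\leq r<p$. Then $\ell$ runs over the integers in an interval $I_{p,r}$ of length $x/p>\sqrt{x}$. Subtracting $x$ times the second identity, we obtain
\begin{align*}
\Delta=\theta+\sum_{p<z}\sum_{r=0}^{p-1}\big(f_p(r)-1\big)\Bigg\{\sum_{\ell\in I_{p,r}}\prod_{q<p}f_q(p\ell+r)-\frac xp\prod_{q<p}\mu_q\Bigg\}.
\end{align*}
(In the base case $z=2$, the sum over $p$ is empty.)

For $q<p$, the map $\ell\mapsto p\ell+r$ permutes the residue classes modulo $q$. Hence $\ell\mapsto f_q(p\ell+r)$ has period $q$ and mean value $\mu_q$, and it satisfies \eqref{eq:sieve hyp}. By the induction hypothesis, with $p$ in place of $z$, the expression in braces has modulus at most
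\begin{align*}
\frac{6x}{p}\cdot\frac{\log p}{\log(x/p)}\leq\frac{12x}{\log x}\cdot\frac{\log p}{p}.
\end{align*}
Using \eqref{eq:sieve hyp} and \eqref{eq:chebyshev}, we conclude that
\begin{align*}
|\Delta|\leq1+\frac18\cdot\frac{12x}{\log x}\cdot2\log z=1+3x\,\frac{\log z}{\log x}\leq6x\,\frac{\log z}{\log x},
\end{align*}
where the last step holds because $x>\log x$ and $3\log z>1$.
\end{proof}

\end{document}
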